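\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ELA}{\mathrm{ELA}}
\newcommand{\ELAF}{\mathbf{ELAF}_{\lhd}}
\newcommand{\aELAF}{\mathbf{aELAF}_{\lhd}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\hahn}[1]{#1(\!(\Gamma)\!)}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ldim}{ldim}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\gtp}{gtp}
\DeclareMathOperator{\lc}{lc}
\newcommand{\ind}{\mathop{\ooalign{\hfil$\mid$\hfil\cr\raise-.55ex\hbox{$\smile$}\cr}}\nolimits}
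\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Strong independence with arbitrary kernel]{Strong independence for exponential fields with arbitrary kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{03C45, 03C48, 03C65}
\keywords{Exponential field, independence relation, abstract elementary class, Kummer theory}

\begin{document}

\begin{abstract}
We prove that strong independence is stable on the category of ELA-fields and strong embeddings, with no condition on the kernel or the cardinality, as conjectured by Aslanyan, Henderson, Kamsma and Kirby. More generally, for algebraically closed exponential fields whose exponential map is surjective up to roots of unity, we show that strong independence is always simple, and is stable exactly when the kernel is full. This gives simple unstable categories of exponential fields, answering a question of the same authors.
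\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Stability in exponential fields}

An \emph{exponential field} is a field $F$ of characteristic zero with a homomorphism $\exp$, also written $x\mapsto e^x$, from its additive group to its multiplicative group. It is an \emph{ELA-field} if it is algebraically closed and $\exp$ maps onto $F^\times$. The main examples are the complex exponential field and Zilber's field \cite{Zil05}. Both interpret arithmetic, so stability has to be sought outside first-order logic. The natural setting is the category $\ELAF$ of ELA-fields and \emph{strong} embeddings, those which add no kernel elements and satisfy a relative Schanuel inequality. Each connected component of this category is an abstract elementary class (AEC).

Strong independence, written $\ind^\lhd$, was introduced by Henderson \cite{Hen}. Aslanyan, Henderson, Kamsma and Kirby \cite[Theorem~1.4]{AHKK} proved that it is a stable independence relation when the kernel is \emph{very full}, meaning that every coherent system of roots of $1$ has the form $(e^{k/n})_{n\geq1}$ for some $k$ in the kernel. Such a kernel has at least continuum many elements, so both of the main examples are excluded. For other kernels they obtained the crucial \textsc{Stationarity} property only for countable sets \cite[\S6.1]{AHKK}. They conjectured that the hypothesis on the kernel can be dropped \cite[Conjecture~1.5]{AHKK}. Their other examples being either stable or not simple, they also asked whether some category of exponential fields is simple and unstable \cite[Question~1.7]{AHKK}.

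\subsection{The main theorems}

Our first result is the conjecture.

\begin{theorem}\label{thm:stable}
On every component of $\ELAF$, strong independence is a stable independence relation, and hence is the canonical one.
\end{theorem}

The kernel of an ELA-field is always \emph{full}: every root of unity is an exponential. To allow all kernels, including the trivial one, we weaken surjectivity slightly.

\begin{definition}
An \emph{almost ELA-field} is an algebraically closed exponential field $F$ such that $F^\times/\exp(F)$ is a torsion group. We write $\aELAF$ for the category of these fields and strong embeddings.
\end{definition}

Every exponential field embeds strongly in an almost ELA-field, and the ELA-fields are exactly the almost ELA-fields with full kernel. So $\ELAF$ is a union of components of $\aELAF$. We locate every component in the stability hierarchy.

\begin{theorem}\label{thm:dichotomy}
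Let $\calC$ be a component of $\aELAF$. Then $\calC$ is an AEC with amalgamation, and $\ind^\lhd$ is a simple independence relation on $\calC$, with local character cardinal $\aleph_0$. Moreover:
\begin{enumerate}
\item If the kernel is full then $\ind^\lhd$ is stable, and over each $M\in\calC$ there are exactly $|M|$ Galois types of finite tuples.
\item If the kernel is not full then $\calC$ has no stable independence relation, and over each $M\in\calC$ there are exactly $2^{|M|}$ Galois types of finite tuples.
\end{enumerate}
\end{theorem}

Part (2) answers the question above. It applies, for example, whenever the exponential map is injective.

Stability rests on the uniqueness of the free ELA-extension $F^\ELA$ of a partial exponential field $F$. Kirby \cite[Theorem~2.18]{Kir} proved uniqueness when $F$ has full kernel and is finitely generated, either outright or over a countable ELA-field. Kirby and Zilber \cite[Proposition~3.13]{KZ} proved it for very full kernel. We need neither countability nor a very full kernel. Following \cite{BZ}, call a family $(A_i)_{i\in I}$ of algebraically closed subfields of a field \emph{independent} if $I\neq\emptyset$ and there are subsets $S_i$ of one algebraically independent set with $A_i=\Q(S_i)^\alg$.

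\begin{theorem}\label{thm:unique}
Let $F$ be a partial exponential field, generated as a field by the domain and image of its exponential map. Suppose that the domain is spanned by an independent family of ELA-subfields together with a finite set. Then for any two strong embeddings of $F$ in ELA-fields, the ELA-subfields generated by $F$ are isomorphic over $F$. In particular, $F^\ELA$ is unique up to isomorphism over $F$.
\end{theorem}

The proof also gives a result about pure fields.

\begin{theorem}\label{thm:free}
Let $(A_i)_{i\in I}$ be an independent family of algebraically closed fields of characteristic zero, and let $E$ be a finitely generated extension of their compositum. Then $E^\times/\prod_i A_i^\times$ is a free abelian group.
\end{theorem}

For finite $I$, Bays and Zilber \cite[Propositions~2.4 and~2.5]{BZ} proved that this group is locally free, and that it is free if $E$ is countable or $|I|=1$.

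\subsection{Overview of the paper}

It was suggested in \cite[\S6.1]{AHKK} that the conjecture might yield to Shelah's technique of excellence \cite{She}, which for Zilber's field is applied to systems independent in the sense of exponential algebraic closure. The difficulty is that an ELA-field need not have any countable strong subfields. We apply the technique to the underlying fields instead. A free ELA-extension is built in $\omega$ layers, and the uniqueness of each layer is a problem of Kummer theory which can be split along the finite subsets of an ordinary transcendence basis. This is the method used for covers of algebraic groups in \cite{Zil06,BZ,BHP}.

Section~\ref{sec:axioms} recalls the axioms for independence relations. Section~\ref{sec:kummer} contains the Kummer theory and the proof of Theorem~\ref{thm:free}. In Sections~\ref{sec:categories} and~\ref{sec:strong} we set up the categories and prove simplicity. Theorems~\ref{thm:stable} and~\ref{thm:unique} are proved in Section~\ref{sec:full}, and the proof of Theorem~\ref{thm:dichotomy} is completed in Section~\ref{sec:nonfull}.

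\section{Independence relations}\label{sec:axioms}

We use the definitions of \cite[\S2]{AHKK}. Let $\calC$ be an AEC with amalgamation, whose objects we call models. Tuples in two models have the same \emph{Galois type} if some arrows into a common model identify them. We write $\gtp(a/B)$ for the Galois type of $a$ together with an enumeration of $B$. Juxtaposition of sets denotes union.

\begin{definition}
An \emph{independence relation} on $\calC$ assigns to each model a ternary relation $A\ind_C B$ on its subsets. It must be preserved and reflected by all arrows (\textsc{Invariance}) and have the following six basic properties.
\begin{itemize}
\item \textsc{Normality}: $A\ind_C B$ implies $A\ind_C BC$.
\item \textsc{Existence}: $A\ind_C C$.
\item \textsc{Monotonicity}: $A\ind_C B$ implies $A\ind_C D$ for $D\subseteq B$.
\item \textsc{Transitivity}: for $C\subseteq D$, $A\ind_C D$ and $A\ind_D B$ imply $A\ind_C B$.
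\item \textsc{Symmetry}: $A\ind_C B$ implies $B\ind_C A$.
\item \textsc{Finite Character}: $A\ind_C B$ holds if it holds for all finite subsets of $A$.
\end{itemize}
It is \emph{simple} if it also has the next four properties, where tuples may be infinite.
\begin{itemize}
\item \textsc{Base-Monotonicity}: $A\ind_C B$ implies $A\ind_D B$ for $C\subseteq D\subseteq B$.
\item \textsc{Club Local Character}: for some cardinal $\lambda$, whenever $A$ is finite, $A\ind_{B_0}B$ holds for a closed unbounded family of $B_0\subseteq B$ with $|B_0|<\lambda$.
\item \textsc{Extension}: if $a\ind_C B$ and $B\subseteq B'$ in $M$, then some extension of $M$ contains $a'$ with $\gtp(a'/BC)=\gtp(a/BC)$ and $a'\ind_C B'$.
\item \textsc{3-Amalgamation}: given a commuting diagram of arrows $M\to M_i$ and $M_i\to M_{ij}\leftarrow M_j$ for $1\leq i<j\leq3$, with $M_i\ind_M M_j$ in $M_{ij}$, there are compatible arrows $M_{ij}\to N$ such that $M_1\ind_M M_{23}$ in $N$.
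\end{itemize}
It is \emph{stable} if in addition it has the following property.
\begin{itemize}
\item \textsc{Stationarity}: if $M$ is a submodel, $a_1\ind_M B$, $a_2\ind_M B$ and $\gtp(a_1/M)=\gtp(a_2/M)$, then $\gtp(a_1/MB)=\gtp(a_2/MB)$.
\end{itemize}
\end{definition}

Any two simple independence relations on $\calC$ agree when the base $C$ is a model (\cite[Theorem~1.3]{Kam}, as stated in \cite[Fact~2.16]{AHKK}). This is the sense in which such a relation is \emph{canonical}. We write $\ind^{\td}$ for algebraic independence in fields.

\section{Kummer theory over independent families}\label{sec:kummer}

All fields have characteristic zero, and $\mu$ is the group of roots of unity. For a set $Z$ of non-zero elements of an algebraically closed field, $\sqrt Z$ is the group of all elements having a positive power in the group generated by $Z$. It is divisible and contains $\mu$. A \emph{coherent system of roots} of $b$ is a sequence $(b_n)_{n\geq1}$ with $b_1=b$ and $b_{mn}^m=b_n$.

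\begin{fact}[{\cite[VI, \S8]{Lang}}]\label{fact:kummer}
Let $E\supseteq\mu$ be a field and $Z\subseteq E^\times$ be finite. Let $E_m$ be generated over $E$ by the $m$th roots of the elements of $Z$, and let $G$ be the group generated by $Z$ and $(E^\times)^m$. Then $[E_m:E]=[G:(E^\times)^m]$ and $G=E^\times\cap(E_m^\times)^m$.
\end{fact}

In particular, if $b\in E$ is not a $p$th power in $E$ for any prime $p$, then an $m$th root of $b$ has degree $m$ over $E$. So any embedding $\theta$ of $E$ in an algebraically closed field extends to $E(\sqrt b)$, taking a prescribed coherent system of roots of $b$ to a prescribed one of $\theta(b)$.

\subsection{Series expansions}

Let $X$ be algebraically independent over $\Q$. Put $\Omega=\Q(X)^\alg$, and $\Omega_S=\Q(S)^\alg\subseteq\Omega$ for $S\subseteq X$. For a family $\calS$ of subsets of $X$, let $L_\calS$ be the compositum of $\Omega_\emptyset$ and the $\Omega_S$ with $S\in\calS$, and let $H_\calS$ be the product of the multiplicative groups of these fields. Put $\calS|T=\{S\cap T:S\in\calS\}$.

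For an ordered $\Q$-vector space $\Gamma$, let $\hahn k$ be the field of Hahn series $\sum c_\gamma t^\gamma$ over $k$. It is henselian. Recall that a henselian field with divisible value group and algebraically closed residue field of characteristic zero is algebraically closed.

\begin{lemma}\label{lem:series}
Let $T\subseteq X$. For a suitable $\Gamma$ we can regard $\Omega$ as a subfield of $\hahn{\Omega_T}$, with $\Omega_T$ as the constant series, in such a way that:
\begin{enumerate}
\item $\Omega_S\subseteq\hahn{\Omega_{S\cap T}}$ for all $S\subseteq X$. In particular $\sqrt x\subseteq\hahn{\Omega_\emptyset}$ for $x\in X\setminus T$.
\item If $k$ is a field with $T\subseteq k\subseteq\Omega_T$, then each finite subset of $\Omega$ lies in $\hahn{k_1}$ for some finite extension $k_1\subseteq\Omega_T$ of $k$.
\end{enumerate}
Consequently $\Omega_T\cap\sum_{S\in\calS}\Omega_S=\sum_{S\in\calS}\Omega_{S\cap T}$ and $\Omega_T^\times\cap H_\calS=H_{\calS|T}$.
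\end{lemma}

\begin{proof}
Let $\Gamma$ have basis $(\gamma_x)_{x\in X\setminus T}$, ordered lexicographically. The monomials $t^{\gamma_x}$ are algebraically independent over $\Omega_T$, so $x\mapsto t^{\gamma_x}$ extends to an embedding of $\Omega$ over $\Omega_T$. The field $\hahn{\Omega_{S\cap T}}$ is algebraically closed and contains $S$, which gives (1). The directed union of the fields $\hahn{k_1}$ in (2) is henselian, with residue field $\Omega_T$ and value group $\Gamma$. So it is algebraically closed, and it contains $X$, which gives (2). For the last statement, use (1) and take constant coefficients in a sum, or leading coefficients in a product.
\end{proof}

\subsection{Finiteness}

\begin{definition}
A \emph{pair} $(L,H)$ is a field $L$ with a divisible subgroup $H\leq L^\times$ containing $\mu$. It is \emph{Kummer-finite} if $(\sqrt Z\cap E)H/H$ is finitely generated for every finitely generated field extension $E$ of $L$ and every finite $Z\subseteq E^\times$.
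\end{definition}

Note that $E^\times/H$ is torsion-free for any pair $(L,H)$ and any extension $E$ of $L$.

\begin{lemma}\label{lem:adjoin}
Let $(L,H)$ be Kummer-finite, let $L'$ be a finitely generated extension of $L$, and let $Z_0\subseteq (L')^\times$ be finite. Then $(L'(\sqrt{Z_0}),H\sqrt{Z_0})$ is Kummer-finite.
\end{lemma}

\begin{proof}
Take a finitely generated extension $E'$ of $L'(\sqrt{Z_0})$ and a finite $Z\subseteq (E')^\times$, which we may assume contains $Z_0$. Write $E'=E(\sqrt{Z_0})$ with $E$ finitely generated over $L$ and $Z\subseteq E$. Given $\alpha\in\sqrt Z\cap E'$, choose $m$ such that $\alpha^m\in E$ and $\alpha$ lies in the extension of $E$ by the $m$th roots of $Z_0$. Fact~\ref{fact:kummer} gives $\alpha\in E^\times\sqrt{Z_0}$. Hence $\sqrt Z\cap E'=(\sqrt Z\cap E)\sqrt{Z_0}$, which is finitely generated modulo $H\sqrt{Z_0}$.
\end{proof}

For finite $\calS$ and empty $Y$, the next result is \cite[Proposition~2.4]{BZ}. The proof is a version of the specialisation argument given there.

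\begin{proposition}\label{prop:finite}
For any family $\calS$ of subsets of $X$ and any $Y\subseteq X$, the pair $(L,H)=(L_\calS(X,\sqrt Y),H_\calS\sqrt Y)$ is Kummer-finite.
\end{proposition}

\begin{proof}
Let $E=L(d)$ for a finite tuple $d$ containing the given finite set $Z$. Adding to $X$ a transcendence basis of $E$ over $L$, we may assume that $d$ lies in $\Omega$.

First suppose that $X$ is finite and $Y$ is empty. We use induction on $|\calS|$. If $\calS$ is empty then $E$ is a function field over $\Omega_\emptyset$. So $E^\times/\Omega_\emptyset^\times$ embeds in the free abelian group of divisors of a normal projective model of $E$, and its subgroups of finite rank are finitely generated.

Now let $T\in\calS$ and $\calS'=\calS\setminus\{T\}$, and apply Lemma~\ref{lem:series} to $T$. With $k=L_{\calS'|T}(T)$ we have $k\subseteq L_{\calS'}(X)\subseteq\hahn k$. Choose a finite extension $k_1$ of $k$ such that $d$ lies in $\hahn{k_1}$, and let $E'$ be the compositum of $k_1$ and $L_{\calS'}(X,d)$. Then $E'$ is finite over $L_{\calS'}(X)$, and
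\[
k_1\subseteq E'\subseteq\hahn{k_1},\qquad E=E'\,\Omega_T .
\]
Comparing coefficients shows that $\Omega_T$ and $\hahn{k_1}$ are linearly disjoint over $k_1$. So $E$ and $\hahn{k_1}$ are linearly disjoint over $E'$, and $E\cap\hahn{k_1}=E'$.

Define a homomorphism $\rho:\Omega^\times\to\Omega^\times$ by $\rho(\alpha)=\alpha/\lc(\alpha)$, where $\lc$ is the leading coefficient. It maps each of $E^\times$ and $(E')^\times$ into itself. Let $\alpha\in\sqrt Z\cap E$, with $\alpha^m$ in the group generated by $Z$. Then $\rho(\alpha)^m$ lies in $\hahn{k_1}$ and has leading coefficient $1$. By the binomial series, its unique $m$th root with leading coefficient $1$ also lies in $\hahn{k_1}$. Thus $\rho(\alpha)\in E\cap\hahn{k_1}=E'$, and we have shown that
\[
\sqrt Z\cap E\ \subseteq\ \Omega_T^\times\cdot\bigl(\sqrt{\rho(Z)}\cap E'\bigr).
\]
By induction, the right hand side is finitely generated modulo $\Omega_T^\times H_{\calS'}=H_\calS$. This proves the case of finite $X$ and empty $Y$. Lemma~\ref{lem:adjoin} extends it to finite $X$ and arbitrary $Y$.

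In general, choose a finite $T\subseteq X$ with $d$ in $\Omega_T$, and put $E_T=L_{\calS|T}(T,\sqrt{Y\cap T},d)$. By Lemma~\ref{lem:series}(1), all the generators of $E$ lie in $\hahn{E_T}$, so $E\cap\Omega_T\subseteq E_T$. As $\sqrt Z\subseteq\Omega_T$, we get $\sqrt Z\cap E\subseteq\sqrt Z\cap E_T$. By the finite case this is finitely generated modulo $H_{\calS|T}\sqrt{Y\cap T}$, which is contained in $H$.
\end{proof}

\subsection{Kummer bases}

\begin{definition}
Given a pair $(L,H)$ and a well-ordered sequence $(b_i)_{i<\beta}$ in $(L^\alg)^\times$, put
\[
H_i=H\sqrt{\{b_j:j<i\}},\qquad L_i=L(H_i)\qquad(i\leq\beta).
\]
The sequence is a \emph{Kummer sequence} if no $b_i$ is a $p$th power in $L_i(b_i)$ for any prime $p$. It is a \emph{Kummer basis} if also $H_\beta=(L^\alg)^\times$.
\end{definition}

Since $H_i$ is divisible, $b_i\notin H_i$. So a Kummer sequence is multiplicatively independent modulo $H$.

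\begin{theorem}\label{thm:basis}
Let $\calS$ be a family of subsets of $X$, let $Y\subseteq X$, let $d$ be a finite tuple from $\Omega$ and let $Z\subseteq\Omega^\times$ be finite. Then
\[
(L,H)=\bigl(L_\calS(X,\sqrt Y,d,\sqrt Z),\ H_\calS\sqrt Y\sqrt Z\bigr)
\]
has a Kummer basis.
\end{theorem}

\begin{proof}
We first claim that if $(L',H')$ is Kummer-finite and $N\subseteq (L')^\alg$ is a countable algebraically closed field, then there is a Kummer sequence for $(L',H')$ in $N$ whose final group is $H'N^\times$.

List the elements of $N^\times$ in order type $\omega$ and treat them in turn. On reaching $c$ we have chosen finitely many terms, so the current pair $(L'',H'')$ is Kummer-finite by Lemma~\ref{lem:adjoin}. If $c\in H''$, do nothing. Otherwise $(\sqrt c\cap L''(c))H''/H''$ is finitely generated and torsion-free of rank one, so it is infinite cyclic. Let $b\in\sqrt c\cap L''(c)$ represent a generator. Then $b\in N$ and $c\in b^\Z H''$, so $L''(b)=L''(c)$. A $p$th root of $b$ in this field would lie in $\sqrt c\cap L''(c)$, contrary to the choice of $b$. So we can append $b$ to the sequence. This proves the claim.

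Now enumerate the finite subsets of $X$ as $(T_\alpha)_{\alpha<\lambda}$, choosing $T_0$ so that $d$ and $Z$ lie in $\Omega_{T_0}$. Put
\[
H^\alpha=H\prod_{\gamma<\alpha}\Omega_{T_\gamma}^\times,\qquad L^\alpha=L(H^\alpha).
\]
The pair $(L^0,H^0)$ is Kummer-finite by Proposition~\ref{prop:finite} and Lemma~\ref{lem:adjoin}. For $\alpha>0$, the pair $(L^\alpha,H^\alpha)$ is the one in Proposition~\ref{prop:finite} for the family $\calS\cup\{T_\gamma:\gamma<\alpha\}$, so it too is Kummer-finite. As $\Omega_{T_\alpha}$ is countable, the claim gives a Kummer sequence for $(L^\alpha,H^\alpha)$ with final group $H^{\alpha+1}$. The chain $(H^\alpha)$ is continuous and $H^\lambda=\Omega^\times$, so the concatenation of these sequences is a Kummer basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Write $A_i=\Q(S_i)^\alg$ as in the definition of independence, and extend $\bigcup_iS_i$ to a transcendence basis $X$ of $E$. With $\calS=\{S_i:i\in I\}$ and $H=H_\calS$, Theorem~\ref{thm:basis} gives a Kummer basis $(b_j)_{j<\beta}$ of $(E,H)$. The groups $G_j=E^\times\cap H_j$ form a continuous chain from $H$ to $E^\times$, and $G_{j+1}/G_j$ embeds in $(L_j(b_j)^\times\cap H_{j+1})/H_j$. The latter is a subgroup of $H_{j+1}/H_j\cong\Q$ containing the class of $b_j$. That class is divisible there by no prime, because $H_j$ is a divisible subgroup of $L_j^\times$ and $b_j$ is not a $p$th power in $L_j(b_j)$. So each $G_{j+1}/G_j$ is trivial or infinite cyclic, and $E^\times/H$ is free.
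\end{proof}

\section{Categories of exponential fields}\label{sec:categories}

\subsection{Strong embeddings}

A \emph{partial exponential field} is a field $F$ with a $\Q$-linear subspace $D(F)$ and a homomorphism $\exp:D(F)\to F^\times$. By a \emph{subspace} we always mean a $\Q$-linear subspace of $D(F)$ containing the kernel $\ker_F$ of $\exp$. For a subspace $U$, let $\gen U$ be the field $\Q(U,\exp U)$, regarded as a partial exponential field with domain $U$, and let $\overline U$ be its algebraic closure. For a finite tuple $a$ from $D(F)$ put
\[
\Delta(a/U)=\td(a,e^a/\gen U)-\ldim_\Q(a/U).
\]
For subspaces $U\subseteq V$ we write $U\lhd V$ if $\Delta(a/U)\geq0$ for all finite tuples $a$ from $V$. We call $U$ \emph{strong}, and write $U\lhd F$, if $U\lhd D(F)$. An embedding $F_1\to F_2$ is \emph{strong} if the image of $D(F_1)$ contains $\ker_{F_2}$ and is strong in $F_2$.

\begin{fact}[{See \cite[\S2]{Kir} and \cite[Lemma~3.19]{AHKK}}]\label{fact:strong}
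\leavevmode
\begin{enumerate}
\item The relation $\lhd$ is transitive. In a continuous chain whose successor steps are strong, each term is strong in the union.
\item Intersections and directed unions of strong subspaces are strong.
\item If $U\lhd F$ and $\Delta(a/U)=0$ then $U+\spn(a)\lhd F$.
\item If $U\lhd F$ then every finite tuple from $D(F)$ extends to a finite tuple $a$ with $U+\spn(a)\lhd F$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:basechange}
Let $W\subseteq U\cap V$ be subspaces with $W\lhd V$ and $\gen U\ind^{\td}_{\gen W}\gen V$. Then $U\lhd U+V$.
\end{lemma}

\begin{proof}
It suffices to consider finite tuples $b$ from $V$. For these,
\[
\td(b,e^b/\gen U)=\td(b,e^b/\gen W)\geq\ldim_\Q(b/W)\geq\ldim_\Q(b/U).\qedhere
\]
\end{proof}

\subsection{Submodels}

Let $F$ be an almost ELA-field. A \emph{submodel} of $F$ is an almost ELA-subfield whose inclusion is strong. Equivalently, it is a strong subspace $C$ such that
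\begin{equation}\label{eq:closed}
\text{if $x\in F$, and $x$ or $e^x$ lies in $\overline C$, then $x\in C$.}\tag{$*$}
\end{equation}
Indeed, if $C$ is a submodel and $e^x\in C$, then $e^{nx}=e^y$ for some $n\geq1$ and $y\in C$, so $nx-y\in\ker_F\subseteq C$. Conversely, \eqref{eq:closed} makes $C=\overline C$ an exponential subfield, and each of its non-zero elements has a power with a logarithm in $F$, hence in $C$.

By Fact~\ref{fact:strong}(2), submodels are closed under intersections and directed unions. So every $A\subseteq F$ lies in a smallest submodel $[A]$, which is the union of the $[A_0]$ for finite $A_0\subseteq A$. The operator $[-]$ commutes with strong embeddings. If $F$ is an ELA-field then so are its submodels, and $[A]$ is the field denoted $\lceil A\rceil^\ELA$ in \cite{AHKK}.

\begin{lemma}\label{lem:chain}
If $U\lhd F$ then $[U]$ is the union of a continuous chain of strong subspaces $U_\alpha$, where $U_0=U$ and $U_{\alpha+1}=U_\alpha+\Q a_\alpha$, with $a_\alpha\notin U_\alpha$ and one of $a_\alpha,e^{a_\alpha}$ in $\overline{U_\alpha}$.
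\end{lemma}

\begin{proof}
As long as \eqref{eq:closed} fails for $U_\alpha$, let $a_\alpha$ witness the failure. Then $a_\alpha\in[U]$ and $\Delta(a_\alpha/U_\alpha)\leq0$. As $U_\alpha$ is strong, equality holds, and $U_{\alpha+1}$ is strong by Fact~\ref{fact:strong}(3). The process stops at a submodel, which must be $[U]$.
\end{proof}

Thus for strong $U$, the submodel $[U]$ is just the closure of $U$ under \eqref{eq:closed}. In an ELA-field it is the ELA-subfield generated by $U$. No element has more than $|\ker_F|$ logarithms, so $|[U]|=|U|+\aleph_0$. By Fact~\ref{fact:strong}(4) it follows that $|[A]|\leq|A|+|[\emptyset]|$ for every $A\subseteq F$.

\subsection{Amalgamation}

The next construction extends \cite[Construction~2.13]{Kir} to all kernels. For full kernel its results are the \emph{free ELA-extensions} $F^\ELA$.

\begin{lemma}\label{lem:complete}
Any partial exponential field $F$ which is algebraic over $\gen{D(F)}$ embeds strongly in an almost ELA-field.
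\end{lemma}

\begin{proof}
Write $D=D(F)$, and replace $F$ by its algebraic closure. If $a\in F\setminus D$, adjoin a transcendental $b$. If instead $b\in F^\times$ has no positive power in $\exp D$, adjoin a transcendental $a$. In either case, extend $\exp$ to $D+\Q a$ by sending $(a/n)_{n\geq1}$ to a coherent system of roots of $b$. No positive power of $b$ lies in $\exp D$, so the kernel does not grow. Also $\Delta(a/D)=0$, so $D\lhd D+\Q a$. Iterating transfinitely, so that every element is eventually treated, gives the required field.
\end{proof}

\begin{lemma}\label{lem:amalgam}
Any span $A\leftarrow C\to B$ in $\aELAF$ has an amalgam $N$ in which $A\ind^{\td}_C B$ and $A+B\lhd N$.
\end{lemma}

\begin{proof}
Amalgamate the fields so that $A\ind^{\td}_C B$. Then $A\cap B=C$, so the two exponential maps extend to $A+B$. If $e^ae^b=1$ with $a\in A$ and $b\in B$, then $e^a\in C$. So $a\in C$ by \eqref{eq:closed}, and $a+b\in\ker_B$. Hence the kernel does not grow. By Lemma~\ref{lem:basechange} we have $A\lhd A+B$ and $B\lhd A+B$. Now apply Lemma~\ref{lem:complete} to $\gen{A+B}$.
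\end{proof}

So two objects lie in the same connected component exactly when their submodels $[\emptyset]$ are isomorphic.

\begin{proposition}\label{prop:aec}
Each component of $\aELAF$ is an AEC with amalgamation, joint embedding and intersections. Moreover $\gtp(a/C)=\gtp(a'/C)$ if and only if there is an isomorphism $[Ca]\to[Ca']$ fixing $C$ and taking $a$ to $a'$.
\end{proposition}

\begin{proof}
Closure under isomorphisms and coherence are immediate, and the axioms for chains follow from Fact~\ref{fact:strong}(1) and~(2). We have already established intersections, amalgamation, and the L\"owenheim--Skolem property with cardinal $|[\emptyset]|$. Amalgamating over $[\emptyset]$ gives joint embedding. Arrows identifying $Ca$ with $Ca'$ also identify the submodels they generate. Conversely, given the isomorphism, amalgamate over it.
\end{proof}

\section{Strong independence}\label{sec:strong}

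\begin{definition}
Let $F$ be an almost ELA-field. For a submodel $C$ and strong subspaces $U,V\supseteq C$, write $U\perp_C V$ if
\[
\gen U\ind^{\td}_C\gen V\qquad\text{and}\qquad U+V\lhd F.
\]
For arbitrary $A,B,C\subseteq F$, define $A\ind^\lhd_C B$ to mean $[AC]\perp_{[C]}[BC]$.
\end{definition}

For ELA-fields this is \cite[Definition~6.1]{AHKK}. In that case the results of this section, other than \textsc{3-Amalgamation} for general kernels, are in \cite[\S6]{AHKK}, and we adapt the arguments given there.

\begin{lemma}\label{lem:perp}
Let $C$ be a submodel and let $U,V\supseteq C$ be strong subspaces.
\begin{enumerate}
\item If $U\perp_C V$ and $V_0$ is a strong subspace with $C\subseteq V_0\subseteq V$, then $U\perp_C V_0$.
\item $U\perp_C V$ if and only if $[U]\perp_C[V]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\gen{U+V_0}\ind^{\td}_{\gen{V_0}}\gen V$, so $U+V_0\lhd U+V\lhd F$ by Lemma~\ref{lem:basechange}. The algebraic independence is clear.

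(2) One direction follows from (1). For the other, by symmetry it is enough to deduce $[U]\perp_C V$ from $U\perp_C V$. We show $U_\alpha\perp_C V$ by induction along the chain of Lemma~\ref{lem:chain}. Limit steps are immediate. Suppose $U_\alpha\perp_C V$ and put $a=a_\alpha$.

If $a=u+v$ with $u\in U_\alpha$ and $v\in V$, then $v$ or $e^v$ lies in $\overline{U_\alpha}\cap\overline V=C$. So $v\in C$ by \eqref{eq:closed}, and $a\in U_\alpha$, which is false. Hence $a\notin U_\alpha+V$. As that subspace is strong,
\[
1\leq\td(a,e^a/\gen{U_\alpha+V})\leq\td(a,e^a/\gen{U_\alpha})\leq1 .
\]
Therefore $\gen{U_{\alpha+1}}\ind^{\td}_C\gen V$. Also $\Delta(a/U_\alpha+V)=0$, so $U_{\alpha+1}+V\lhd F$.
\end{proof}

\begin{proposition}\label{prop:basic}
The relation $\ind^\lhd$ satisfies \textsc{Invariance}, the six basic properties and \textsc{Base-Monotonicity} on $\aELAF$.
\end{proposition}

\begin{proof}
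\textsc{Invariance}, \textsc{Normality}, \textsc{Existence} and \textsc{Symmetry} are clear from the definition. \textsc{Monotonicity} is Lemma~\ref{lem:perp}(1). For \textsc{Finite Character}, note that $[AC]+[BC]$ is the directed union of the subspaces $[A_0C]+[BC]$ with $A_0\subseteq A$ finite.

For the two remaining properties we may replace the sets by submodels with $C\subseteq D\subseteq B$ and $C\subseteq A$, using \textsc{Monotonicity} in the case of \textsc{Transitivity}. In both cases the hypotheses give $A\perp_C D$. So $A+D$ is strong, and by Lemma~\ref{lem:perp}(2), $A\ind^\lhd_D B$ is equivalent to $A+D\perp_D B$. This says that $A\ind^{\td}_D B$ and $A+B\lhd F$. Given $A\ind^{\td}_C D$, it is equivalent to $A\perp_C B$. The two directions of this equivalence are the two properties.
\end{proof}

\begin{proposition}\label{prop:local}
The relation $\ind^\lhd$ satisfies \textsc{Club Local Character} with $\lambda=\aleph_0$.
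\end{proposition}

\begin{proof}
Let $A,B\subseteq F$ with $A$ finite. Extend $A$ to a finite tuple $a$ with $[B]+\spn(a)\lhd F$. Choose a finite $B_0\subseteq B$ such that $C=[B_0]$ satisfies $\td(a,e^a/C)=\td(a,e^a/[B])$, and put $U=C+\spn(a)$. Then $\gen U\ind^{\td}_C[B]$, so $U\lhd U+[B]\lhd F$ by Lemma~\ref{lem:basechange}. Thus $U$ is strong and $U\perp_C[B]$, and Lemma~\ref{lem:perp} gives $A\ind^\lhd_{B_0}B$. By \textsc{Base-Monotonicity} the same holds for every finite set between $B_0$ and $B$, and these sets form a club.
\end{proof}

\begin{proposition}\label{prop:extension}
The relation $\ind^\lhd$ satisfies \textsc{Extension}.
\end{proposition}

\begin{proof}
Suppose $a\ind^\lhd_C B$ and $B\subseteq B'$ in $M$, and put $D=[BC]$. Use Lemma~\ref{lem:amalgam} to amalgamate $M$ with a copy $M'$ of itself over $D$, and let $a'$ be the copy of $a$. Then $\gtp(a'/BC)=\gtp(a/BC)$ and $a'\ind^\lhd_C D$. From $M'\perp_D M$ we get $a'\ind^\lhd_D B'$, so $a'\ind^\lhd_C B'$ by \textsc{Transitivity}.
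\end{proof}

\textsc{3-Amalgamation} cannot be deduced from \textsc{Stationarity} here, since the latter may fail. We prove it directly, along the lines of \cite[Theorem~5.4]{HK} and \cite[Proposition~5.8]{AHKK}, keeping track of strong subspaces.

\begin{proposition}\label{prop:three}
The relation $\ind^\lhd$ satisfies \textsc{3-Amalgamation}.
\end{proposition}

\begin{proof}
Take a diagram as in the axiom, so that $M_i\ind^{\td}_M M_j$ and $M_i+M_j\lhd M_{ij}$. Choose transcendence bases $X_0$ of $M$, $X_i$ of $M_i$ over $M$, and $X_{ij}$ of $M_{ij}$ over $M_iM_j$. Let $X$ be their disjoint union and $\Omega=\Q(X)^\alg$. Embed $M$ in $\Omega$, and extend this embedding to each $M_i$, fixing the chosen bases. The fields $M_i$ and $M_j$ are linearly disjoint over $M$ both in $M_{ij}$ and in $\Omega$. So the embeddings combine on $M_iM_j$, and then extend to $M_{ij}$ fixing $X_{ij}$. We may therefore assume that
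\[
M=\Omega_{X_0},\qquad M_i=\Omega_{X_0X_i},\qquad M_{ij}=\Omega_{X_0X_iX_jX_{ij}} .
\]

As in Lemma~\ref{lem:amalgam}, the exponential maps extend to $P=M_{12}+M_{13}$ with no new kernel elements. By Lemma~\ref{lem:series},
\[
M_{23}\cap P=M_2+M_3,\qquad M_{23}^\times\cap M_{12}^\times M_{13}^\times=M_2^\times M_3^\times .
\]
The first equation shows that the exponential maps extend further to $D=P+M_{23}$. Suppose $e^xe^y=1$ with $x\in P$ and $y\in M_{23}$. By the second equation $e^y\in M_2^\times M_3^\times$, so $e^{ny}\in\exp(M_2+M_3)$ for some $n\geq1$. Since $M_{23}$ has the same kernel as $M$, it follows that $y\in M_2+M_3$. So $x+y\in P$, and $D$ has no new kernel elements.

Next we claim that
\[
M_{23}\ \lhd\ M_{23}+M_1\ \lhd\ M_{23}+M_{12}\ \lhd\ D .
\]
The three steps are instances of Lemma~\ref{lem:basechange}, with $W\lhd V$ taken to be $M\lhd M_1$, then $M_1+M_2\lhd M_{12}$, then $M_1+M_3\lhd M_{13}$. In each case $\overline U$ and $\overline V$ have the form $\Omega_S$ and $\Omega_{S'}$ with $\overline W=\Omega_{S\cap S'}$, which gives the required algebraic independence. By symmetry, $M_{12}$ and $M_{13}$ are also strong in $D$.

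Embed $\gen D$ strongly in an almost ELA-field $N$ by Lemma~\ref{lem:complete}. Then each $M_{ij}$ is a submodel of $N$, and $M_1\perp_M M_{23}$.
\end{proof}

Thus $\ind^\lhd$ is simple on every component of $\aELAF$.

\section{Full kernels}\label{sec:full}

\subsection{Uniqueness of free extensions}

The following argument is modelled on \cite[Theorem~2.18]{Kir}. There the elements of a countable field are treated one at a time, whereas a Kummer basis lets us treat a whole algebraic closure at once.

\begin{proposition}\label{prop:extend}
Let $M$ and $M'$ be ELA-fields, let $U\lhd M$ and $U'\lhd M'$, and let $\theta:\gen U\to\gen{U'}$ be an isomorphism of partial exponential fields. If $(\gen U,\exp U)$ has a Kummer basis, then $\theta$ extends to an isomorphism of exponential fields $[U]\to[U']$.
\end{proposition}

\begin{proof}
Let $(b_i)_{i<\beta}$ be a Kummer basis in $\overline U\subseteq M$, with associated fields $L_i$, and choose $u_i\in M$ with $e^{u_i}=b_i$. We extend $\theta$ along the chain $(L_i)$ to a field embedding into $M'$, taking unions at limits. Given $\theta$ on $L_i$, extend it in any way to $L_i(b_i)$, and choose $u_i'\in M'$ with $e^{u_i'}=\theta(b_i)$. By the remark after Fact~\ref{fact:kummer}, $\theta$ extends to $L_{i+1}$ so that
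\[
\theta(e^{qu_i})=e^{qu_i'}\qquad\text{for all }q\in\Q .
\]
At the end we have a field isomorphism $\theta:\overline U\to\overline{U'}$.

Let $(w_j)$ be a $\Q$-linear basis of $\overline U$ over $U$, and put $w_j'=\theta(w_j)$. Define
\[
U_1=U+\spn(u_i,w_j)_{i,j},\qquad U_1'=U'+\spn(u_i',w_j')_{i,j}.
\]
Let $u$ be a non-trivial linear combination of the $u_i$. Then $e^u\in\overline U$, and $u\notin U$ because the $b_i$ are multiplicatively independent modulo $\exp U$. As $U$ is strong, $u\notin\overline U$. So the $u_i$ and $w_j$ together are linearly independent over $U$. If $(\bar u,\bar w)$ consists of $n$ of them, then
\[
0\leq\Delta(\bar u,\bar w/U)=\td(\bar u,e^{\bar w}/\overline U)-n\leq0 .
\]
Hence the $u_i$ and $e^{w_j}$ together are algebraically independent over $\overline U$, and $U_1\lhd M$ by Fact~\ref{fact:strong}(2) and~(3). Writing $Y=\{e^{w_j}\}_j$, we have
\begin{equation}\label{eq:layer}
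\gen{U_1}=\overline U\bigl((u_i)_i,\sqrt Y\bigr),\qquad \exp U_1=\overline U^{\times}\sqrt Y .
\end{equation}
All of this applies equally to $U_1'$. By the algebraic independence, $\theta$ extends to a field isomorphism $\gen{U_1}\to\gen{U_1'}$ with $u_i\mapsto u_i'$ and $e^{qw_j}\mapsto e^{qw_j'}$ for $q\in\Q$. It commutes with $\exp$ on $U$, on each $\Q u_i$ and on each $\Q w_j$, hence on $U_1$.

Let $X_0$ be a transcendence basis of $\overline U$. By \eqref{eq:layer}, Theorem~\ref{thm:basis} applies with $X=X_0\cup\{u_i\}_i\cup Y$ and $\calS=\{X_0\}$, and gives a Kummer basis of $(\gen{U_1},\exp U_1)$. So we can iterate, obtaining chains $U\subseteq U_1\subseteq U_2\subseteq\cdots$ and $U'\subseteq U_1'\subseteq U_2'\subseteq\cdots$ of strong subspaces with compatible isomorphisms. We have $\overline{U_n}\subseteq U_{n+1}\subseteq[U]$ and $\overline{U_n}^{\,\times}\subseteq\exp U_{n+1}$. So $\bigcup_nU_n$ satisfies \eqref{eq:closed} and equals $[U]$. Likewise $\bigcup_nU_n'=[U']$, and the union of the isomorphisms is the required map.
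\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $D(F)$ be spanned by the independent ELA-subfields $A_i=\Q(S_i)^\alg$ and a finite tuple $d$. Extend $\bigcup_iS_i$ to a transcendence basis $X$ of $F$. Put $\calS=\{S_i:i\in I\}$, and let $Z$ be the set of entries of $e^d$. Since $\exp A_i=A_i^\times$,
\[
F=L_\calS(X,d,\sqrt Z),\qquad\exp D(F)=H_\calS\sqrt Z .
\]
This pair has a Kummer basis by Theorem~\ref{thm:basis}, so Proposition~\ref{prop:extend} applies. A free ELA-extension of $F$ is a strong extension generated by $F$ as an ELA-field, which gives the last statement.
\end{proof}

Unless the kernel is very full, the finite set in Theorem~\ref{thm:unique} cannot be replaced by a countable one. This is a variant of an example in \cite[\S2]{Kir}.

\begin{example}
Let $M$ be an ELA-field, and let $(\zeta_n)$ be a coherent system of roots of $1$ which is not $(e^{k/n})$ for any $k\in\ker_M$. Let $(t_n)$ be a coherent system of roots of an element $t$ transcendental over $M$. Form $F$ by giving the $t_n$ exponentials algebraically independent over $M(t)$. One free ELA-extension of $F$ contains $u$ with $e^{u/n}=t_n$ for all $n$, and another contains $u'$ with $e^{u'/n}=\zeta_nt_n$ for all $n$. An isomorphism over $F$ would send $u$ to $u'-k$ for some $k\in\ker_M$, giving $\zeta_n=e^{k/n}$. So there is none.
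\end{example}

\subsection{Stationarity and counting types}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By Section~\ref{sec:strong}, only \textsc{Stationarity} remains. Let $C$ be a submodel of an ELA-field, and suppose that $a_1\ind^\lhd_C B$, $a_2\ind^\lhd_C B$ and $\gtp(a_1/C)=\gtp(a_2/C)$. We may assume $B=[BC]$. Put $A_i=[Ca_i]$. By Proposition~\ref{prop:aec} there is an isomorphism $A_1\to A_2$ over $C$ taking $a_1$ to $a_2$. Each $A_i$ is linearly disjoint from $B$ over the algebraically closed field $C$. So this isomorphism and the identity on $B$ combine to an isomorphism of partial exponential fields $\gen{A_1+B}\to\gen{A_2+B}$.

The family $\{A_1,B\}$ is independent, as we see by extending a transcendence basis of $C$ to one of $A_1$ and to one of $B$. Both subspaces $A_i+B$ are strong. So by Theorem~\ref{thm:unique} the isomorphism extends to $[Ba_1]\to[Ba_2]$, and $\gtp(a_1/B)=\gtp(a_2/B)$.
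\end{proof}

We next show that a finitely generated strong extension of any ELA-field is determined by one algebraic variety. Over a countable ELA-field this is due to Kirby \cite[\S3]{Kir}.

\begin{proposition}\label{prop:few}
Let $M\lhd N$ be ELA-fields and let $a$ be a finite tuple from $N$. There is a finite tuple $c$ from $N$, with $M+\spn(c)$ strong and containing $a$, having the following property. If $M\lhd N'$, if $M+\spn(c')\lhd N'$, and if $(c',e^{c'})$ has the same algebraic locus over $M$ as $(c,e^c)$, then $\gtp(c'/M)=\gtp(c/M)$.

Consequently there are exactly $|M|$ Galois types of finite tuples over $M$.
\end{proposition}

\begin{proof}
Choose an $n$-tuple $b$, linearly independent over $M$, such that $U=M+\spn(b)$ is strong and contains $a$. Then $e^b$ is multiplicatively independent modulo $M^\times$. Put $E=M(b,e^b)$. The pair $(M,M^\times)$ is Kummer-finite by Proposition~\ref{prop:finite}, so $(\sqrt{e^b}\cap E)M^\times/M^\times$ is free of rank $n$. Since $\sqrt{e^b}=\mu\exp(\spn(b))$, this group has a basis represented by $e^c$, where $c$ is a basis of $\spn(b)$. Then $E=M(c,e^c)$, and $\prod_ie^{k_ic_i}$ is an $m$th power in $E$ only if $m$ divides all the integers $k_i$.

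By Fact~\ref{fact:kummer}, $[E(e^{c/m}):E]=m^n$ for every $m$. So, given $c'$, the isomorphism $E\to M(c',e^{c'})$ extends to each $E(e^{c/m})$ by $e^{c/m}\mapsto e^{c'/m}$. These extensions combine to an isomorphism of partial exponential fields $\gen U\to\gen{M+\spn(c')}$. By Theorem~\ref{thm:unique} it extends to $[Mc]\to[Mc']$.

Thus $\gtp(a/M)$ is determined by the locus of $(c,e^c)$ together with the expression of $a$ in terms of $M$ and $c$. There are $|M|$ possibilities for these data, and the elements of $M$ already give $|M|$ types.
\end{proof}

\section{Kernels which are not full}\label{sec:nonfull}

For an almost ELA-field $F$ we have $\mu\cap\exp F=\exp(\spn(\ker_F))$. So a root of unity with no logarithm in $F$ has none in any strong extension. Such fields exist: applying Lemma~\ref{lem:complete} to $\Q$ with domain $\{0\}$ gives an almost ELA-field with injective exponential map. In these fields we can choose freely which of the elements $a-b$ have logarithms.

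\begin{proposition}\label{prop:many}
If $M$ is an almost ELA-field whose kernel is not full, then there are exactly $2^{|M|}$ Galois types of finite tuples over $M$, and already this many types of single elements.
\end{proposition}

\begin{proof}
Every type is realised in an extension of cardinality $|M|$, which gives the upper bound. For the lower bound, fix $\zeta\in\mu\setminus\exp M$ and any subset $I\subseteq M$. Let $a$ and $(u_b)_{b\in M}$ be algebraically independent over $M$. Extend $\exp$ to $D=M+\spn(u_b)_{b\in M}$ by setting
\[
e^{u_b}=\begin{cases}a-b&\text{if }b\in I,\\ \zeta(a-b)&\text{if }b\notin I,\end{cases}
\]
with any choice of coherent systems of roots. The elements $a-b$ are multiplicatively independent modulo $M^\times$, so the kernel does not grow. The $u_b$ are algebraically independent over $M$, so $M\lhd D$. By Lemma~\ref{lem:complete}, $\gen D$ embeds strongly in an almost ELA-field $N_I$.

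In any strong extension of $N_I$, the element $\zeta$ has no logarithm, so for $b\in M$ the element $a-b$ has a logarithm if and only if $b\in I$. Hence the Galois type of $a$ over $M$ in $N_I$ determines $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The opening assertions are Proposition~\ref{prop:aec} and Propositions~\ref{prop:basic}--\ref{prop:three}. Part (1) is Theorem~\ref{thm:stable} together with Proposition~\ref{prop:few}. The count in part (2) is Proposition~\ref{prop:many}.

Finally, suppose that the kernel is not full and that $\ind$ is a stable independence relation on $\calC$, with local character cardinal $\lambda$. Let $\kappa=\lambda+|[\emptyset]|$. Every model has a proper extension by Proposition~\ref{prop:many}, so there is $M\in\calC$ with $|M|=2^\kappa$. For any element $a$ of an extension of $M$, \textsc{Club Local Character} and \textsc{Base-Monotonicity} give a submodel $M_0$ of $M$ with $|M_0|\leq\kappa$ and $a\ind_{M_0}M$. By amalgamation, \textsc{Invariance} and \textsc{Stationarity}, $\gtp(a/M)$ is determined by $M_0$ and $\gtp(a/M_0)$. There are at most $2^\kappa$ choices for each of these. So there are at most $|M|$ types of elements over $M$, contradicting Proposition~\ref{prop:many}.
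\end{proof}

\end{document}
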